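\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\begin{document}

\title{Elementary amenable groups of zero entropy: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Osin's theorem that finitely generated
elementary amenable groups of zero algebraic entropy are virtually
nilpotent. The commutator collection in the original argument is
replaced by the observation that a certain subgroup is normal.
Neither the solvable nor the polycyclic case is assumed.
\end{abstract}


\section{Introduction.}

For a group $G$ with a finite generating set $X$, write $\|g\|_X$
for the word length of $g\in G$, and $\gamma_G^X(n)$ for the number
of elements of length at most $n$. Put
$$
\omega(G,X)=\lim_{n\to\infty}\sqrt[n]{\gamma_G^X(n)},\qquad
\omega(G)=\inf_X\omega(G,X).
$$
The number $\log\omega(G)$ is the {\it (algebraic) entropy} of $G$.
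The growth of $G$ is {\it exponential} if $\omega(G,X)>1$, and
{\it uniformly exponential} if $\omega(G)>1$.

Gromov asked whether the first property implies the second. Wilson
\cite{Wil} showed that it does not, and Sauer and Schesler \cite{SS}
recently showed that Thompson's group $V$ is another counterexample.
The implication does hold in the following classes.

$\bullet$ Polycyclic groups (Alperin \cite{Alp}, Osin \cite{Os1}).

$\bullet$ Solvable groups (Osin \cite{Os1}). A second proof, based
on a structure theorem of Groves, was given by Breuillard \cite{Br}
and was also known to Wilson.

$\bullet$ Elementary amenable groups (Osin \cite{Os2}).

The proof of the last result has three ingredients: the solvable
case, a transfinite induction, and a commutator collection process
controlled by three lemmas proved simultaneously. The treatment of
elementary amenable groups in \cite[Section 6]{Br} is derived from
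that proof. The purpose of this note is to give a direct argument,
which needs only linear algebra and textbook facts about nilpotent
groups.


\section{Main results.}

The class $EG$ of {\it elementary amenable groups} is obtained by
closing the class of finite and abelian groups under subgroups,
quotients, extensions, and directed unions. We prove the main theorem
of \cite{Os2}.

\medskip
{\bf Theorem 2.1} (Osin). {\it A finitely generated group in $EG$
whose entropy is zero is virtually nilpotent. Consequently, for
finitely generated groups in $EG$, exponential growth implies
uniformly exponential growth.}
\medskip

The same argument yields two known complements, \cite[Theorem
2.2]{Os2} and \cite[Theorem 1.3]{Br}.

\medskip
{\bf Theorem 2.2} (Osin). {\it If $G$ is finitely generated and has
zero entropy, then every normal subgroup $K$ with $G/K\in EG$ is
finitely generated.}

\medskip
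{\bf Theorem 2.3} (Breuillard). {\it Let $G\in EG$ be finitely
generated and not virtually nilpotent. There is $R$ such that, for
every finite generating set of $G$, some two elements of length at
most $R$ freely generate a free semigroup.}


\section{Plan of the proof.}

From now on, generating sets denoted by $X$ are finite and satisfy
$X=X^{-1}$. We first isolate the only consequence of zero entropy
that we use.

\medskip
{\bf Definition 3.1.} A pair $(v,w)$ of group elements is {\it
dependent} if, for some $m$ and some distinct
$\alpha,\beta\in\{0,1\}^m$,
$$
vw^{\alpha_1}\cdots vw^{\alpha_m}=vw^{\beta_1}\cdots vw^{\beta_m}.
$$
In terms of the conjugates $w_i=v^iwv^{-i}$, this equation reads
\begin{equation}\label{rel}
w_1^{\alpha_1}\cdots w_m^{\alpha_m}=w_1^{\beta_1}\cdots w_m^{\beta_m}.
\end{equation}
A generating set $X$ is {\it $r$--dependent} if all pairs $(v,w)$
with $\|v\|_X,\|w\|_X\le r$ are dependent. A group has {\it property}
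(D) if it has an $r$--dependent generating set for every
$r\in\mathbb N$. The set may vary with $r$.

\medskip
{\bf Lemma 3.1.} {\it 1) If $\omega(G,X)<2^{1/(2r)}$, then $X$ is
$r$--dependent. In particular, groups of zero entropy have {\rm (D)}.

2) Property {\rm (D)} passes to quotients and to subgroups of finite
index.}

\smallskip
{\it Proof.} 1) If $X$ is not $r$--dependent, then
$\gamma_G^X(2rm)\ge 2^m$ for all $m$.

2) The image of an $r$--dependent generating set in a quotient is
$r$--dependent. A subgroup of index $k$ has coset representatives of
length less than $k$, so its Schreier generators have length less
than $2k$. If $X$ is $2kr$--dependent, these generators and their
inverses form an $r$--dependent generating set of the subgroup.
$\square$
\medskip

Theorem 2.1 rests on the following two statements.

\medskip
{\bf Proposition 3.1.} {\it Suppose that $G$ has {\rm (D)},
$K\lhd G$, and $G/K$ is virtually nilpotent. Then $K$ is finitely
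generated.}

\medskip
{\bf Proposition 3.2.} {\it Suppose that $G$ has {\rm (D)},
$A\lhd G$, and $G/A$ is virtually nilpotent. If $A$ is finite or
finitely generated abelian, then $G$ is virtually nilpotent.}
\medskip

We deduce the theorem from them in Section 4, and prove them in
Sections 5 and 6. We use freely that a finitely generated nilpotent
group is virtually torsion--free and that all its subgroups are
finitely generated \cite[Chapter 5]{Rob}.

Proposition 3.1 is a form of \cite[Proposition 3.2]{Os2}, the hardest
step of that paper. The idea of applying Milnor's lemma \cite{Mil} to
commutators of bounded weight is taken from there, and descent
through cyclic factors goes back to Milnor and Rosset \cite{Ros}. The
obstacle to such a descent is that the generators produced at one
step may be too long for Milnor's lemma to apply at the next. Our
main contribution, Lemma 5.2, removes this obstacle.

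Proposition 3.2 is a special case of the known results on virtually
polycyclic groups. Its proof combines the classical use of an
eigenvalue of modulus at least $2$ (see \cite[Section 2]{Alp}) with
Kronecker's pigeonhole argument. By choosing an element that acts
centrally, we avoid the Lie--Kolchin--Mal'cev theorem.


\section{Elementary amenable groups.}

The next argument is a version of Chou's induction \cite{Chou},
arranged so that no ordinals are needed.

\medskip
{\bf Lemma 4.1.} {\it A group $G\in EG$ with property {\rm (D)} is
virtually nilpotent.}

\smallskip
{\it Proof.} Let $\mathcal N$ be the set of all $K\lhd G$ with $G/K$
virtually nilpotent. By Proposition 3.1, its members are finitely
generated. Call a group $E$ {\it good} if, for every
$K\in\mathcal N$, the kernel of every homomorphism $\phi:K\to E$
contains a member of $\mathcal N$.

(a) {\it Finite groups and abelian groups are good.} For such a group
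$E$, let $L$ be the intersection of the kernels of all homomorphisms
$K\to E$. It is characteristic in $K$, hence normal in $G$. As $K$ is
finitely generated, $K/L$ is finite or finitely generated abelian.
Proposition 3.2, applied to $G/L$, gives $L\in\mathcal N$.

(b) {\it A directed union of good groups is good}, because the
finitely generated group $\phi(K)$ lies in one of them.

(c) {\it If $E_1\lhd E$ and $E/E_1$ are good, so is $E$.} Indeed,
$\phi$ maps some $L\in\mathcal N$, $L\le K$, into $E_1$, and the
kernel of $\phi|_L$ then contains a member of $\mathcal N$.

Now consider the class of groups all of whose sections (quotients of
subgroups) are good. It is closed under subgroups and quotients. A
section of an extension is an extension of sections, and a section of
a directed union is a directed union of sections. So, by (a)--(c),
this class contains $EG$. In particular, $G$ is good. Taking $K=G$
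and $\phi={\rm id}$, we get $\{1\}\in\mathcal N$. $\square$

\medskip
{\it Proof of Theorem 2.1.} Lemmas 3.1 and 4.1 give the first
assertion. The second follows because finitely generated virtually
nilpotent groups have polynomial growth \cite{Wolf}. $\square$


\section{Two lemmas on finite generation.}

We write $[v,x]=v^{-1}x^{-1}vx$ and
$H_{v,w}=\langle v^iwv^{-i} : i\in\mathbb Z\rangle$.

\medskip
{\bf Lemma 5.1} (Milnor). {\it If $(v,w)$ is dependent, then
$H_{v,w}$ is finitely generated.}

\smallskip
{\it Proof.} Let $a$ and $b$ be the first and last positions at which
$\alpha$ and $\beta$ differ. Cancel in (\ref{rel}) the factors with
indices outside $[a,b]$. Each of $w_a$, $w_b$ occurs exactly once in
the remaining equation, so
$$
w_b\in\langle w_a,\ldots,w_{b-1}\rangle,\qquad
w_a\in\langle w_{a+1},\ldots,w_b\rangle .
$$
Conjugating these inclusions by powers of $v$, we see by induction
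that $\langle w_a,\ldots,w_b\rangle$ contains $w_i$ for all $i>b$ and
for all $i<a$. $\square$

\medskip
{\bf Lemma 5.2.} {\it Let $G=\langle X\rangle$, let $v\in G$, and let
$H$ be the normal closure in $G$ of a subset $W$. Assume that

{\rm (I)} $[v,x]\in W$ for all $x\in X$;

{\rm (II)} $H_{v,w}$ is finitely generated for all $w\in W$.

\noindent If $\langle v\rangle H$ is finitely generated, then so is
$H$.}

\smallskip
{\it Proof.} Call a subgroup of $H$ {\it admissible} if it is
finitely generated and normalized by $v$. Two admissible subgroups
generate an admissible subgroup. Hence the union $F$ of all
admissible subgroups is a subgroup of $H$, and each finite subset of
$F$ lies in an admissible subgroup. By (II), $W\subseteq F$.

We claim that $F$ is normal in $G$. Let $g\in F$ and $x\in X$. By
(I), some admissible subgroup $B$ contains both $g$ and $[v,x]$. Then
$B$ is normalized by
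$$
v[v,x]=x^{-1}vx,
$$
which means that $xBx^{-1}$ is normalized by $v$. So $xBx^{-1}$ is
admissible, and $xgx^{-1}\in F$. Since $X=X^{-1}$, the claim follows.
Therefore $F=H$.

The group $\langle v\rangle H$ is generated by $v$ and a finite
subset of $H=F$. Thus $\langle v\rangle H=\langle v\rangle B$ for
some admissible $B$, and $H=(\langle v\rangle\cap H)B$ is finitely
generated. $\square$


\section{Extensions with nilpotent quotient.}

Given a generating set $X$ of $G$, put
$$
C_1=X,\qquad C_{j+1}=\{[c,x] : c\in C_j,\ x\in X\}.
$$
Recall that a quotient $G/N$ is nilpotent of class at most $d$ if and
only if $C_{d+1}\subseteq N$. Since $\|[c,x]\|_X\le 2\|c\|_X+2$, the
elements of $C_1,\ldots,C_{d+1}$ have length at most $3\cdot2^d-2$.

\medskip
{\it Proof of Proposition 3.1.} Passing to a subgroup of finite index
containing $K$, we may assume that $G/K$ is nilpotent of class at
most $d$, where $d\ge1$. Choose an $r$--dependent generating set $X$
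with $r=3\cdot2^d$.

List the elements of $C_1$, then those of $C_2$, and so on up to
$C_d$, as $v_1,\ldots,v_p$ (repetitions may occur). For
$0\le i\le p$, let $H_i$ be the normal closure in $G$ of
$$
W_i=\{v_{i+1},\ldots,v_p\}\cup C_{d+1}.
$$
For $i\ge1$ we have $[v_i,x]\in W_i$ for all $x\in X$. So $v_i$ is
central modulo $H_i$, and $H_{i-1}=\langle v_i\rangle H_i$. By Lemma
5.1, we may apply Lemma 5.2 to $v_i$ and $W_i$. Starting from
$H_0=G$, we find in turn that $H_1,\ldots,H_p$ are finitely
generated.

Finally, $H_p\le K$, and $K/H_p$ is a subgroup of the finitely
generated nilpotent group $G/H_p$. Hence $K/H_p$ is finitely
generated, and so is $K$. $\square$

\medskip
{\it Proof of Proposition 3.2.} If $A$ is finite, its centralizer has
finite index in $G$ and is a central extension of a virtually
nilpotent group, so $G$ is virtually nilpotent. In the abelian case
we may therefore factor out the torsion of $A$ and assume that
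$A=\mathbb Z^n$. We use induction on $n$, the case $n=0$ being
trivial.

Let $\bar g\in GL_n(\mathbb Z)$ denote the map $a\mapsto gag^{-1}$.
Passing to a subgroup of finite index containing $A$, we may assume
that $G/A$ is nilpotent of class at most $d$, and that its quotient
$\bar G=\{\bar g: g\in G\}$ is torsion--free. If $\bar G$ preserves a
proper nonzero subspace $U$ of $\mathbb Q^n$, then $B=A\cap U$ is
normal in $G$, and $A/B$ and $B$ are free abelian of rank less than
$n$. The inductive hypothesis shows first that $G/B$ is virtually
nilpotent, and then that $G$ is.

So let $\bar G$ be irreducible on $\mathbb Q^n$, and suppose that $G$
is not nilpotent. Consider the monic integer polynomials of degree
$n$ all of whose roots have modulus less than $2$. Their coefficients
are bounded, so their roots form a finite set $\Lambda$. Put
$q=|\Lambda|+1$ and choose an $r$--dependent generating set $X$ with
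$r=3\cdot2^dq$.

As $G$ is not nilpotent, the set $C_{d+1}\subseteq A$ contains a
nontrivial element $w$, and $A$ is not central in $G$. Thus some
element of $C_1$ acts nontrivially on $A$, whereas $C_{d+1}$ acts
trivially. Take $v\in C_j$ with $\bar v\ne1$ and with $j\le d$ as
large as possible. Then $\bar v$ is central in $\bar G$. For any
$f\in\mathbb Z[t]$, the kernel of $f(\bar v)$ in $\mathbb Q^n$ is
therefore $\bar G$--invariant, and so
\begin{equation}\label{schur}
f(\bar v)\ \mbox{is either zero or nonsingular.}
\end{equation}

Let $1\le k\le q$. Written additively, relation (\ref{rel}) for the
pair $(v^k,w)$ says that $f_k(\bar v^k)w=0$, where $f_k$ is a nonzero
polynomial with coefficients $0,\pm1$. By (\ref{schur}),
$f_k(\bar v^k)=0$. All roots of $f_k$ have modulus less than $2$,
since $|z|^l>1+|z|+\cdots+|z|^{l-1}$ whenever $|z|\ge2$. Hence all
eigenvalues of the integer matrix $\bar v^k$ lie in $\Lambda$.

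If $\lambda$ is an eigenvalue of $\bar v$, it follows that two of
$\lambda,\lambda^2,\ldots,\lambda^q$ coincide. So $\lambda^s=1$ for
some $s\ge1$, and (\ref{schur}) gives $\bar v^s=1$. This is
impossible, because $\bar v\ne1$ and $\bar G$ is torsion--free.
$\square$

\medskip
The proof of Theorem 2.1 is now complete.


\section{Applications.}

{\it Proof of Theorem 2.2.} By Lemma 3.1, both $G$ and $G/K$ have
(D). Then $G/K$ is virtually nilpotent by Lemma 4.1, and Proposition
3.1 applies. $\square$

\medskip
{\it Proof of Theorem 2.3.} By Lemma 4.1, there is $r$ such that, for
every generating set, some pair $(v,w)$ of elements of length at most
$r$ is not dependent. Suppose that distinct positive words $P,Q$ in
the two letters $v$ and $vw$ represent the same element. If one of
them is a prefix of the other, let $c$ be the letter that does not
come next in the longer word; otherwise let $c$ be either letter.
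Then $PcQ$ and $QcP$ are distinct words of equal length representing
the same element, so $(v,w)$ is dependent, a contradiction. Thus we
may take $R=2r$. $\square$

\medskip
{\bf Corollary 7.1.} {\it Let $G$ be finitely generated and let $G/K$
be nilpotent of class at most $d$, where $d\ge 1$. If $K$ is not
finitely generated, then $\omega(G)\ge 2^{1/(3\cdot2^{d+1})}$.}

\smallskip
{\it Proof.} The proof of Proposition 3.1 shows that $G$ has no
$r$--dependent generating set for $r=3\cdot2^d$. Now apply the first
part of Lemma 3.1. $\square$
\medskip

The corresponding bound in \cite[Proposition 3.2]{Os2} is
$2^{1/(3\cdot4^{d+1})}$.


\end{document}
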